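\documentclass[hidelinks,12pt]{amsart}
\usepackage{hyperref,a4wide,amssymb,enumerate}

\title[Tijdeman sequences as codings of toral translations]{A short proof that Tijdeman sequences code toral translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symbolic dynamics; discrepancy; piecewise translation; natural coding; factor complexity}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
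\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\begin{abstract}
Berth\'e, Carton, Chevallier, Steiner and Yassawi proved that, for rationally independent frequencies on $d$ letters, Tijdeman's algorithm for the chairman assignment problem yields a natural coding of a toral translation with polytopal atoms. They also showed that the associated shift is minimal and uniquely ergodic, with purely discrete spectrum and factor complexity of order~$n^{d-1}$. We give a short self-contained proof of their whole theorem. The algorithm iterates a map of a simplex into itself, and the image of this simplex under a suitable iterate is an exact fundamental domain. The coding, the dynamical properties and the complexity are read off from this set.
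\end{abstract}

\maketitle

\section{Introduction}

In the chairman assignment problem, a union of $d\ge2$ states with weights $\alpha_1,\dots,\alpha_d$ appoints one chairman a year, and the number of appointments of each state should always stay close to its proportional share. The weights form a \emph{frequency vector}, that is, a vector $\balpha\in(0,1)^d$ with coordinate sum~$1$. The quality of an assignment $u\in\{1,\dots,d\}^{\N}$ is measured by its \emph{discrepancy}
\[
\Delta_{\balpha}(u)=\max_{1\le i\le d}\ \sup_{n\in\N}\big|\card\{0\le k<n: u_k=i\}-n\alpha_i\big|.
\]
Following a question of Niederreiter \cite{Nie72}, Tijdeman \cite{Tij73} and Meijer \cite{Mei73} found that $\sup_{\balpha}\inf_u\Delta_{\balpha}(u)$ equals
\[
D_d=1-\tfrac1{2d-2}.
\]
Tijdeman \cite{Tij80} later gave an algorithm that always meets this bound.

Berth\'e, Carton, Chevallier, Steiner and Yassawi \cite{BCCSY} studied this algorithm as a dynamical system, depending on two constants $C,C'$ and a starting point~$\bx_0$; see Definition~\ref{def:tijdeman}. They assume that $\balpha$ is \emph{totally irrational}, i.e., that its coordinates are linearly independent over~$\mathbb{Q}$, and they relate the algorithm to the translation $T_{\balpha}$ by $(\alpha_1,\dots,\alpha_{d-1})$ on $\R^{d-1}/\Z^{d-1}$. The purpose of this note is to give a simpler proof of their main result \cite[Theorem~1.1]{BCCSY}, which we state with explicit parameters.

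\begin{theorem}\label{theo:main}
Let $\balpha$ be a totally irrational frequency vector. Then $(\balpha,D_d,D_d,\bzero)$ are Tijdeman parameters, and the sequence $u$ that they generate has the following properties.
\begin{enumerate}[\upshape(1)]
\item Its discrepancy satisfies $\Delta_{\balpha}(u)\le 1-\frac1{2d-2}$.
\item It is a bounded natural coding of $T_{\balpha}$, for a partition of a fundamental domain of $\R^{d-1}/\Z^{d-1}$ into $d$ finite unions of convex polytopes.
\item Its shift is minimal, uniquely ergodic, and has purely discrete spectrum.
\item Its factor complexity satisfies $c_1n^{d-1}\le p_u(n)\le c_2n^{d-1}$ for all $n\ge1$, with constants $c_1,c_2>0$ depending on~$\balpha$.
\end{enumerate}
\end{theorem}

Let us describe what makes the proof shorter. In \cite{BCCSY}, the fundamental domain is built from the closure of an orbit of Tijdeman's map~$T$. As $T$ is discontinuous, it takes considerable work to show that this closure tiles and has a polytopal structure \cite[Propositions~2.8, 2.9 and~3.9]{BCCSY}. We take instead the set $T^N(R)$, where $R$ is the simplex on which $T$ acts and $N$ is large. It is polyhedral by construction, and a few lines show that it contains exactly one point of every class modulo the lattice, with no exceptional null set (Proposition~\ref{prop:domain}).

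The lower bound for the complexity is simplified in two ways. It uses only the outer boundary of the domain, where boundedness directly provides facets in independent directions; this replaces the analysis of the atoms on the torus in \cite[Section~4.4]{BCCSY}. Moreover, the possible directions of the facets are explicit, so that a short computation (Lemma~\ref{lem:walls}) replaces the general estimate \cite[Lemma~4.4]{BCCSY} on visits of orbits to hyperplanes. The same computation shows that the orbit of $\bzero$ never meets a boundary, so no initial segment of $u$ has to be discarded.

Several ingredients come from earlier work. The proof of~(1) is a compact form of Tijdeman's earliest deadline argument \cite{Tij80}; see also \cite{AHMP} and \cite[Proposition~3.8]{BCCSY}. The use of an open set whose points have a unique representative is taken from \cite[Section~2.4]{BCCSY}, where it is applied to backward orbits. Absorbing sets that are fundamental domains were obtained for error diffusion by Adler, Nowicki, \'Swirszcz, Tresser and Winograd \cite{ANSTW}; see \cite{CJO,HT} for recent work on such greedy rules. Volk \cite{Vol17} proved that the iterated images of a piecewise translation of $\R^{d-1}$ with $d$ branches and ergodic toral factor stabilize after finitely many steps (see also \cite{Tru16}), but his theorem does not say that the limit is a fundamental domain. For~(3), we follow the usual route for natural codings \cite{Che09,BST23}. For~(4), we count acceptance domains, as is done for cut and project sets in \cite{Jul10,KW21,Wal23}, with a grid as in \cite[Theorem~4.3]{BCCSY}. No result of these papers is assumed: we rely only on the textbook facts (F1)--(F4) below.

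Section~\ref{sec:notation} contains the definitions and these facts. In Section~\ref{sec:cons}, we bound the discrepancy and construct the fundamental domain and its partition. The proof of Theorem~\ref{theo:main} is completed in Section~\ref{sec:proof}, and Section~\ref{sec:comments} deals with other parameters.

\section{Notation and basic definitions}\label{sec:notation}

\subsection{Words and shifts}
Let $\mathcal{A}=\{1,\dots,d\}$, $\N=\{0,1,\dots\}$ and $u\in\mathcal{A}^{\N}$. The \emph{factors} of $u$ are the words $u_{[m,n)}=u_m\cdots u_{n-1}$, and the \emph{factor complexity} $p_u(n)$ is the number of factors of length~$n$. For a word~$w$, the $i$-th coordinate of $\bp(w)\in\Z^d$ counts the occurrences of the letter $i$ in~$w$, and $[w]$ is the set of sequences starting with~$w$. The \emph{shift} of $u$ is $(X_u,S)$, where $S$ deletes the first letter and $X_u$ is the closure of $\{S^nu:n\in\N\}$. A word has \emph{uniform frequency} $\rho$ in $u$ if the proportion of positions in $[m,m+n)$ at which it occurs tends to $\rho$ as $n\to\infty$, uniformly in~$m$.

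A measure preserving system has \emph{purely discrete spectrum} if its eigenfunctions span a dense subspace of~$L^2$. This property is invariant under measurable conjugacy, and toral translations have it because the characters are eigenfunctions.

\subsection{Toral translations and natural codings}
Fix a totally irrational frequency vector~$\balpha$; note that each $\alpha_i$ is irrational. With $\be_1,\dots,\be_d$ the canonical basis, set
\[
V=\{\bx\in\R^d: x_1+\dots+x_d=0\},\qquad \Lambda=V\cap\Z^d,\qquad \bt_i=\balpha-\be_i\in V.
\]
We write $\bx\equiv\by$ if $\bx-\by\in\Lambda$, so that $\bt_1\equiv\dots\equiv\bt_d$. Deleting the last coordinate identifies $(V,\Lambda)$ with $(\R^{d-1},\Z^{d-1})$, and $T_{\balpha}$ becomes the translation of $V/\Lambda$ by any of the~$\bt_i$. Interiors, boundaries and hyperplanes are taken in~$V$. The Lebesgue measure $\Leb$ on $V$ is normalized so that $V/\Lambda$ has measure~$1$. The next definition is that of \cite[Section~2.2]{BCCSY}, for the vectors~$\bt_i$.

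\begin{definition}\label{def:coding}
Bounded sets $P_1,\dots,P_d\subset V$, with union~$P$, form a \emph{bounded natural partition} if
\begin{enumerate}[(i)]
\item $P$ is a fundamental domain: $P+\Lambda=V$, and $P\cap(P+\bn)$ is null for $\bn\in\Lambda\setminus\{\bzero\}$;
\item $P_i\cap P_j$ is null for $i\ne j$;
\item each $P_i$ is the closure of its interior and has null boundary;
\item $P_i+\bt_i\subset P$ for each~$i$.
\end{enumerate}
A sequence $u$ is then a \emph{bounded natural coding} of $T_{\balpha}$ if, for some $\bx\in P$ and all $n\in\N$, the point $\bx+\bt_{u_0}+\dots+\bt_{u_{n-1}}$ lies in the interior of~$P_{u_n}$.
\end{definition}

\subsection{Classical facts}
The \emph{cells} of a finite family of hyperplanes are the connected components of the complement of their union.
\begin{enumerate}
\itemsep.5ex
\item[(F1)] (Kronecker, Weyl; see \cite[Chapter~1, \S6]{KN74}.) Every forward orbit of $T_{\balpha}$ is dense. If $A\subset V$ is a bounded Borel set with null boundary, then $\frac1n\card\{0\le k<n:\bx+k\bt_d\in A+\Lambda\}$ tends to the measure of the image of $A$ in $V/\Lambda$, uniformly in $\bx\in V$.
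\item[(F2)] (See \cite[Chapter~4]{Que10}.) If every factor of $u$ has a positive uniform frequency, then $(X_u,S)$ is minimal and uniquely ergodic, and the invariant measure of $[w]$ is the frequency of~$w$.
\item[(F3)] (Lusin, Souslin; see \cite[Section~15.A]{Kec95}.) An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse.
\item[(F4)] (See \cite[Section~6.1]{Mat02}.) A family of $M$ hyperplanes of $V$ has at most $\sum_{j=0}^{d-1}\binom{M}{j}=O(M^{d-1})$ cells.
\end{enumerate}

\section{Tijdeman's construction and its fundamental domain}\label{sec:cons}

\subsection{Tijdeman's construction}
Given $C\ge0$ and $C'\ge1-\frac1d$, put
\[
\delta=1-C',\qquad R=\{\bx\in V: x_i\ge-C'\text{ for all }i\},\qquad \theta_i(\bx)=\frac{C-x_i}{\alpha_i}.
\]
The set $R$ is a compact simplex. Call a letter $i$ \emph{eligible} at $\bx\in R$ if $x_i+\alpha_i\ge\delta$, or equivalently if $\bx+\bt_i\in R$. Some letter is eligible, since the $d$ numbers $x_i+\alpha_i$ have sum $1\ge d\delta$. Let $\ell(\bx)$ be the eligible letter $i$ for which $\theta_i(\bx)$ is least, taking the smallest letter in case of a tie. \emph{Tijdeman's map} is
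\[
T:R\to R,\qquad \bx\mapsto\bx+\bt_{\ell(\bx)},
\]
and the \emph{coding} of $\bx$ is $\varphi(\bx)=(\ell(T^n\bx))_{n\in\N}$. Observe that $T^n\bx\equiv\bx+n\bt_d$.

\begin{definition}[{\cite[Definition~3.7]{BCCSY}}]\label{def:tijdeman}
If $T^n\bx_0\in[-C',C]^d$ for all $n\in\N$, then $(\balpha,C,C',\bx_0)$ are \emph{Tijdeman parameters}, and they generate the \emph{Tijdeman sequence}~$\varphi(\bx_0)$.
\end{definition}

Until Section~\ref{sec:comments}, we take
\[
C=C'=D_d,\qquad \delta=\tfrac1{2d-2},\qquad \bx_n=T^n\bzero,\qquad u=\varphi(\bzero).
\]
Thus $\bx_n=n\balpha-\bq_n$ with $\bq_n=\bp(u_{[0,n)})$, and $\Delta_{\balpha}(u)=\sup_n\|\bx_n\|_\infty$.

\begin{proposition}[Tijdeman]\label{prop:discrepancy}
We have $\bx_n\in[-C,C]^d$ for all $n\in\N$.
\end{proposition}

\begin{proof}
The lower bound holds because $\bx_n\in R$. Suppose that $x_{n,j}>C$ for some $n$ and~$j$. Call a letter $i$ \emph{urgent at time $k$} if $n\alpha_i-q_{k,i}>C$, or equivalently if $\theta_i(\bx_k)<n-k$. By the first form, $j$ is urgent at time~$n$, and an urgent letter was urgent at all earlier times. By the second form, if some eligible letter is urgent at time~$k$, then so is~$u_k$.

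Let $m\in\{0,\dots,n\}$ be least such that $u_k$ is urgent at time $k$ whenever $m\le k<n$. Put
\[
I=\{j\}\cup\{u_k:m\le k<n\},\qquad \sigma_k=\sum_{i\in I}x_{k,i}.
\]
A letter $i\in I\setminus\{j\}$ is urgent at its last occurrence before~$n$, which gives $x_{n,i}>C-1=-\delta$. As $x_{n,j}>1-\delta$, we get $\sigma_n>1-|I|\delta$. For $m\le k<n$, we have $\sigma_{k+1}-\sigma_k=\sum_{i\in I}\alpha_i-1\le0$. Hence
\[
\sigma_m>1-|I|\delta\ge0.
\]
Since $\sigma_0=0$, this forces $m\ge1$. At time $m-1$, all letters of $I$ are urgent and $u_{m-1}$ is not. So $u_{m-1}\notin I$, and no letter of $I$ is eligible at~$\bx_{m-1}$. It follows that $|I|\le d-1$ and that $x_{m,i}=x_{m-1,i}+\alpha_i<\delta$ for $i\in I$. Therefore $\sigma_m<|I|\delta\le\frac12\le1-|I|\delta$, a contradiction.
\end{proof}

\subsection{An exact fundamental domain}
Consider the open neighbourhood
\[
U=\{\by\in V: y_i<\delta\text{ for all }i\}
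\]
of~$\bzero$. We claim that
\begin{equation}\label{eq:unique}
\bx\in R,\quad \by\in U,\quad \bx\equiv\by\qquad\Longrightarrow\qquad\bx=\by.
\end{equation}
Indeed, the numbers $x_i-y_i$ are integers greater than $-C'-\delta=-1$, and their sum is zero.

By (F1) and the compactness of the torus, there is an integer $N$ such that, for every $\bx\in V$, one of the points $\bx+k\bt_d$ with $0\le k\le N$ lies in $U+\Lambda$. Define
\[
Q=T^N(R).
\]

\begin{proposition}\label{prop:domain}
The set $Q$ contains exactly one point of each class modulo~$\Lambda$. Moreover, $U\subset Q$ and $T(Q)\subset Q$.
\end{proposition}

\begin{proof}
The image of $R$ in $V/\Lambda$ is compact and contains a forward orbit of~$T_{\balpha}$, so it is the whole torus. Since $T^N$ acts on classes as a translation, $Q$ also meets every class.

Let $\bx,\bx'\in R$ satisfy $T^N\bx\equiv T^N\bx'$. Then $T^k\bx\equiv T^k\bx'$ for all~$k$, and for some $k\le N$ this class contains a point of~$U$. By \eqref{eq:unique}, both $T^k\bx$ and $T^k\bx'$ equal that point, whence $T^N\bx=T^N\bx'$.

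Finally, each point of $U$ equals its representative in $Q\subset R$ by \eqref{eq:unique}, and $T(Q)=T^N(T(R))\subset Q$.
\end{proof}

Reduction modulo $\Lambda$ is thus a bijection from $Q$ to the torus that conjugates $T$ to~$T_{\balpha}$. In particular, the orbit of any point of~$Q$, such as $(\bx_n)_{n\in\N}$, visits every nonempty open set contained in~$Q$.

\subsection{Construction of the natural partition}
For $k\in\Z$, let $\Gamma_k=k\bt_d+\Lambda$. The elements of $\Gamma_k$ have the form $k\balpha-\bq$ with $\bq\in\Z^d$. These classes are disjoint, and their union $\Gamma$ is a countable group containing all the~$\bt_i$. A \emph{wall} is a translate, by an element of~$\Gamma$, of one of the hyperplanes
\begin{equation}\label{eq:walls}
\{\bx\in V:x_i=\delta\},\qquad\{\bx\in V:\theta_i(\bx)=\theta_j(\bx)\}\quad(i\ne j).
\end{equation}
A point is \emph{regular} if it lies on no wall. The set of regular points has full measure and is invariant under translation by~$\Gamma$.

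\begin{lemma}\label{lem:walls}
\textup{(a)} The point $\bzero$ is regular, and hence so is every~$\bx_n$.

\textup{(b)} If $\bg\in\Gamma$ is parallel to a wall and $\|\bg\|_\infty<\min_i\alpha_i$, then $\bg=\bzero$.
\end{lemma}

\begin{proof}
(a) We must show that no $\bg=k\balpha-\bq\in\Gamma$ lies on a hyperplane~\eqref{eq:walls}. The equation $k\alpha_i-q_i=\delta$ forces $k=0$ and $\delta\in\Z$. The equation $\theta_i(\bg)=\theta_j(\bg)$ reads $(C+q_i)\alpha_j=(C+q_j)\alpha_i$, which forces $C+q_i=0$. Here we used that $\delta$ and $C$ are rational; as they are not integers, both cases are impossible.

(b) We have $\gamma_i=0$ or $\gamma_i/\alpha_i=\gamma_j/\alpha_j$, for some $i\ne j$. In the first case $k\alpha_i=q_i$, so $k=0$. In the second case $q_i\alpha_j=q_j\alpha_i$, so $q_i=0$; then $|k|\alpha_i=|\gamma_i|<\alpha_i$, and again $k=0$. Thus $\bg$ is an integer vector of norm less than~$1$.
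\end{proof}

Call a set \emph{polyhedral} if it is a finite Boolean combination of half-spaces bounded by walls. The hyperplanes $\{x_i+\alpha_i=\delta\}$ and $\{x_i=-C'\}$ are walls, being the translates of $\{x_i=\delta\}$ by $-\bt_j$ and by $\be_j-\be_i$, for $j\ne i$. Hence $R$ and the sets $R_i=\{\bx\in R:\ell(\bx)=i\}$ are polyhedral. If $A\subset R$ is polyhedral, then so is $T(A)=\bigcup_i\big((A\cap R_i)+\bt_i\big)$. Therefore the sets $Q_i=Q\cap R_i$, which partition~$Q$, are polyhedral.

Fix a finite family $\HH$ of walls that suffices to define all the~$Q_i$. Each cell of $\HH$ is then contained in one $Q_i$ or disjoint from~$Q$. Let $P_i$ be the union of the closures of the cells contained in~$Q_i$, and let $P=\bigcup_iP_i$. These cells are bounded, so $P_i$ is a finite union of convex polytopes with nonempty interiors. A regular point $\bx$ lies in one cell and in the closure of no other, hence
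\begin{equation}\label{eq:regular}
\bx\in Q_i\iff\bx\in P_i\iff\bx\in\operatorname{int}P_i\qquad(\bx\text{ regular}).
\end{equation}

\begin{proposition}\label{prop:partition}
The sets $P_1,\dots,P_d$ are nonempty and form a bounded natural partition, for which $u$ is a bounded natural coding of~$T_{\balpha}$.
\end{proposition}

\begin{proof}
By \eqref{eq:regular} and Proposition~\ref{prop:domain}, the closed set $P+\Lambda$ contains all regular points, while the intersections in (i) and (ii) of Definition~\ref{def:coding} contain none. This gives (i) and~(ii), and (iii) holds by construction. Regular points are dense in~$P_i$, and translation by $\bt_i$ sends them to regular points of $T(Q)\subset Q$, hence into~$P$. This gives~(iv).

The point $\bx_n=\bt_{u_0}+\dots+\bt_{u_{n-1}}$ is regular and lies in~$Q_{u_n}$, so it is interior to~$P_{u_n}$. Lastly, every letter $i$ occurs in~$u$, as otherwise $x_{n,i}$ would be unbounded; so $P_i\ne\emptyset$.
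\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

Proposition~\ref{prop:discrepancy} shows that $(\balpha,D_d,D_d,\bzero)$ are Tijdeman parameters and gives~(1), and Proposition~\ref{prop:partition} gives~(2). We now prove (3) and~(4).

\subsection{Dynamical properties}
For a word $w=w_0\cdots w_{n-1}$, the points of $Q$ whose coding starts with $w$ form the polyhedral set
\[
Q_w=\bigcap_{k=0}^{n-1}\big(Q_{w_k}-\bt_{w_0}-\dots-\bt_{w_{k-1}}\big).
\]
The word $w$ occurs in $u$ at position $m$ if and only if $\bx_m\in Q_w$. By Proposition~\ref{prop:domain} and~(F1), it thus has uniform frequency $\Leb(Q_w)$. If $w$ is a factor, then $Q_w$ contains a regular point, hence a neighbourhood of that point, and the frequency is positive. By~(F2), the shift $(X_u,S)$ is minimal and uniquely ergodic. Its invariant measure $\mu$ satisfies $\mu([w])=\Leb(Q_w)$ for all~$w$, so $\mu$ is the image of $\Leb|_Q$ under the Borel map~$\varphi$.

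Suppose that two regular points $\bx$ and $\bx+\bv$ of $Q$ have the same coding. Then $T^n(\bx+\bv)=T^n\bx+\bv$ for all~$n$. Both orbits are dense subsets of~$P$, so $P=P+\bv$, and $\bv=\bzero$ because $P$ is bounded (compare \cite[Remark~2.5]{BCCSY}). Thus $\varphi$ is injective on an invariant Borel set of full measure, and $\varphi\circ T=S\circ\varphi$. By~(F3), $(X_u,S,\mu)$ is measurably conjugate to $(Q,T,\Leb)$, hence to~$T_{\balpha}$. This proves~(3).

\subsection{Factors and translates of the domain}
Let $G_n=\Gamma_1\cup\dots\cup\Gamma_n$. Both complexity bounds rest on the following lemma.

\begin{lemma}\label{lem:factors}
We have $u_{[m,m+n)}=u_{[m',m'+n)}$ if and only if $\bx_m$ and $\bx_{m'}$ belong to the same sets $P-\bg$, $\bg\in G_n$.
\end{lemma}

\begin{proof}
For $k\ge1$ and $\bg\in\Gamma_k$, the point $\bx_m+\bg$ is regular and congruent to $\bx_{m+k}\in Q$. By \eqref{eq:regular} and Proposition~\ref{prop:domain}, it lies in $P$ if and only if it equals~$\bx_{m+k}$. So there is exactly one $\bg\in\Gamma_k$ with $\bx_m\in P-\bg$, namely $\bt_{u_m}+\dots+\bt_{u_{m+k-1}}$. Knowing these sums for $1\le k\le n$ amounts to knowing $u_{[m,m+n)}$.
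\end{proof}

\subsection{Upper bound for the factor complexity}
The set $P-\bg$ can contain a point $\bx_m$ only if $\bg$ lies in the bounded set $P-P$. This set contains a bounded number of points of each class modulo~$\Lambda$, hence $O(n)$ points $\bg$ of~$G_n$. The boundaries of the corresponding sets $P-\bg$ are covered by the $O(n)$ walls $H-\bg$, $H\in\HH$. Each $\bx_m$ lies in a cell of this family of walls, and this cell determines $u_{[m,m+n)}$ by Lemma~\ref{lem:factors}. By~(F4), $p_u(n)=O(n^{d-1})$.

\subsection{Lower bound for the factor complexity}
We first find $d-1$ facets of $P$ in independent directions. Their translates will cut a small box into a grid.

\begin{lemma}\label{lem:facets}
There are points $\ba_1,\dots,\ba_{d-1}\in V$ and independent linear forms $f_1,\dots,f_{d-1}$ on~$V$, with kernels parallel to walls, such that for each $j$ and all sufficiently small $\by\in V$,
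\begin{equation}\label{eq:facet}
\ba_j+\by\in P\iff f_j(\by)\le0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $f_1,\dots,f_{j-1}$ have been found, with $1\le j\le d-1$, and take $\bv\in V\setminus\{\bzero\}$ on which they all vanish. Choose $\bz\in\operatorname{int}P$ outside the finitely many null sets $H$ and $(H\cap H')+\R\bv$, where $H,H'\in\HH$ are distinct. As $P$ is bounded, the line $\bz+\R\bv$ contains a point $\ba_j\in\partial P$. By the choice of~$\bz$, this point lies on exactly one $H\in\HH$, and $\bv$ is not parallel to~$H$.

A small ball centred at $\ba_j$ is cut by $H$ into two open halves, each contained in a cell. Since $P$ is a union of closed cells and $\ba_j\in\partial P$, exactly one of these two cells is contained in~$P$. This gives \eqref{eq:facet} for a form $f_j$ with kernel $H-\ba_j$. As $f_j(\bv)\ne0$, this form is independent of the previous ones.
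\end{proof}

Let $B=\{\by\in V:|f_j(\by)|<r\text{ for all }j\}$. Take $r>0$ so small that $B\subset U$ and that every $\by\in2B$ satisfies $\|\by\|_\infty<\min_i\alpha_i$, as well as \eqref{eq:facet} for all~$j$. By~(F1), there is $c>0$ such that, for large~$n$, each set $G_n\cap(\ba_j+B)$ has at least $cn$ elements. For $\bg$ in this set and $\bx\in B$, we have $\bx+\bg-\ba_j\in2B$, so that
\begin{equation}\label{eq:threshold}
\bx\in P-\bg\iff f_j(\bx)\le f_j(\ba_j-\bg).
\end{equation}
The thresholds $f_j(\ba_j-\bg)$ lie in $(-r,r)$. For fixed~$j$, they are pairwise distinct: if $f_j(\bg)=f_j(\bg')$, then $\bg-\bg'\in\Gamma\cap2B$ is parallel to a wall, and Lemma~\ref{lem:walls}(b) gives $\bg=\bg'$.

In the coordinates $f_1,\dots,f_{d-1}$, the thresholds therefore cut $B$ into at least $(cn)^{d-1}$ nonempty open boxes. Each box contains some~$\bx_m$, because $B\subset U\subset Q$. By \eqref{eq:threshold} and Lemma~\ref{lem:factors}, points $\bx_m$ in different boxes give different factors of length~$n$. Hence $p_u(n)\ge(cn)^{d-1}$ for large~$n$. Since $p_u(n)\ge1$ for all~$n$, this proves~(4) and completes the proof of Theorem~\ref{theo:main}.\qed

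\section{Additional comments}\label{sec:comments}

The values $C=C'=D_d$ and $\bx_0=\bzero$ were used only in Proposition~\ref{prop:discrepancy} and Lemma~\ref{lem:walls}(a). The other arguments need only that $0<\delta\le\frac1d$ and that $\bx_0$ is a regular point of~$Q$. So for any $C\ge0$ and $1-\frac1d\le C'<1$, properties (2)--(4) hold for the coding of every regular point of~$Q$. As $Q=T^N(R)$, they also hold for the coding of every regular point of~$R$ once its first $N$ letters are deleted.

In particular, the dynamical part of the theorem is independent of Tijdeman's estimate. The tiling property comes from eligibility alone: Proposition~\ref{prop:domain} holds for every rule $\ell$ that selects an eligible letter at each point of~$R$. The integer $N$ was obtained by compactness, and it would be interesting to know how the least $N$ for which $T^N(R)$ is a fundamental domain depends on~$\balpha$.

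\end{document}
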